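# Prime powers in the denominators of hyperelliptic continued fractions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper is about the primes that divide the denominators in the continued fraction of the square root of a polynomial, and about the powers to which they do so.

Let $D\in\mathbb Q[X]$ be monic, of even degree $2d$, and not a square. Then $\sqrt D$ is a Laurent series in $X^{-1}$ and has an expansion
$$\sqrt D=[a_0,a_1,a_2,\dots],\qquad a_n\in\mathbb Q[X].$$
By a theorem going back to Abel, the expansion is periodic exactly when $D$ is *Pellian*, that is, when $P^2-DQ^2=1$ has a solution in polynomials with $Q\ne0$. For a polynomial $f$, let $\operatorname{den}(f)$ be the least common denominator of its coefficients, and let $\nu_p(f)$ be their least $p$-adic valuation.

Van der Poorten [vdP1] explained how a prime enters the denominators when the expansion is reduced modulo that prime. Merkert [Me, Chapter 1 and §8.2.3] proved that for non-Pellian $D$, all but finitely many primes divide $\operatorname{den}(a_n)$ for infinitely many $n$. He has to exclude the prime $2$, the primes dividing $\operatorname{den}(D)$, the primes modulo which $D$ is a square, and a further finite set that depends on the expansion. We know of no later improvement. Our main result is the following.

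**Theorem 1.1.** *Let $D$ be non-Pellian and let $p$ be any prime. Suppose that $D$ is square-free, or that $p\nmid\operatorname{den}(D)$. Then $p\mid\operatorname{den}(a_n)$ for infinitely many $n$, and the gaps between these $n$ are bounded.*

So there is no exceptional prime at all if $D$ is square-free or lies in $\mathbb Z[X]$. Theorem 4.4 gives the result over every $p$-adic field, and hence at every prime ideal of every number field. The remaining hypothesis cannot be dropped for any prime.

**Theorem 1.2.** *For every prime $p$, the polynomial*
$$D=(X^4+p^8X^2+p^{-11}X+p^{-21})^2\,(X^6-4p^{-30})$$
*is non-Pellian, and $p\nmid\operatorname{den}(a_n)$ for all $n\ge4$.*

Next we ask how high the powers of $p$ become. Let $O_\pm$ be the points at infinity of $Y^2=D(X)$. Merkert showed that $\nu_p(a_n)$ is unbounded if $\deg D=4$ and $(O_+)-(O_-)$ has even order modulo $p$. He left odd order and higher degree open [Me, §8.3]. Neither restriction is needed.

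**Theorem 1.3.** *Let $D$ be non-Pellian. Suppose that $D$ is square-free and $p$ is any prime, or that $p\nmid2\operatorname{den}(D)$ and $D$ is not a square modulo $p$. Then there is a constant $C=C(D,p)$ such that, for every $e\ge1$, any $Cp^{2e}$ consecutive indices include an $n$ with $p^e\mid\operatorname{den}(a_n)$.*

Thus the exponent of $p$ reaches a constant multiple of $\log N$ among the first $N$ partial quotients. For square-free $D$ and any single prime $p$, the expansion is periodic if and only if $\nu_p(a_n)$ is bounded below. Theorem 4.5 describes the pattern of the valuations in every degree.

For quartics we compute the valuations exactly (Theorem 5.2). This shows that the logarithmic rate is optimal, and it gives the size of the whole denominator.

**Theorem 1.4.** *Let $D$ be a square-free non-Pellian quartic.*

1. *Suppose that $p\nmid2\operatorname{den}(D)$ and that $D$ is square-free modulo $p$. For every $e\ge1$, the $n$ with $p^e\mid\operatorname{den}(a_n)$ have natural density $\frac12$. If $(O_+)-(O_-)$ has odd order modulo $p$, then*
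$$\min_{n\le N}\nu_p(a_n)=-4\,\frac{\log N}{\log p}+O(1).$$
2. *Let $\hat h$ be the canonical height of $(O_+)-(O_-)$, normalised as in Section 6. Then*
$$\log\operatorname{den}(a_n)\sim\tfrac47\,\hat h\,n^3 .$$

The affine height of $a_n$ has the same asymptotics. For square-free non-Pellian $D$, Zannier [Za, Theorem 1.5] proved a lower bound of order $n^2$ for the largest affine height in a window of fixed length. For $D=X^4+X^2+X$ he showed that the growth exceeds $n^2$, and suggested that it might be cubic along a subsequence. Merkert reports computations pointing the same way [Me, §9.3].

Our approach does not compare the expansion with its reduction. The multiples of $(O_+)-(O_-)$ usually lie in a compact $p$-adic group, so they return arbitrarily close to the origin. Each close return forces two consecutive leading coefficients to have a $p$-adically large product. The use of generalised Jacobians and of Skolem's $p$-adic method in this subject is due to Zannier, who applied them to the degrees of the $a_n$. One case escapes the compactness argument, and we treat it with Hankel determinants.

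### 1.1 Notation reference

| Symbol | Description |
|---|---|
| $K,\ \mathcal O,\ \mathfrak m,\ \mathbb F$ | finite extension of $\mathbb Q_p$, its integers, maximal ideal and residue field |
| $\nu$ | valuation with $\nu(p)=1$; for polynomials and series, the infimum over the coefficients |
| $\bar f$ | reduction of $f$ modulo $\mathfrak m$ |
| $\operatorname{ord},\ \operatorname{LC},\ \lfloor\cdot\rfloor$ | zero-order at $X=\infty$, leading coefficient, polynomial part |
| $\alpha_n,\ a_n,\ (p_n,q_n)$ | complete quotients, partial quotients, canonical convergents |
| $c_n,\ m_n,\ \varphi_n$ | $\operatorname{LC}(a_n)$, $\ \deg q_n$, $\ p_n-\alpha q_n$ |
| $A,\ R$ | $A=\lfloor\sqrt D\rfloor$ and $D=A^2+4R$, so $R\neq0$ and $\deg R<d$ |

A Laurent series $f$ is *bounded* if $\nu(f)>-\infty$. In Sections 2–4, $D\in K[X]$ is monic, non-square and of degree $2d$.

## 2 Continued fractions

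We collect the classical facts that we need. Those stated without proof are in [Me, Chapters 5 and 6].

### 2.1 Convergents and Hankel determinants

Let $\alpha\in K((X^{-1}))$ be irrational. We have $\varphi_{-1}=1$, and for $n\ge0$
$$p_nq_{n-1}-q_np_{n-1}=(-1)^{n+1},\qquad \alpha_{n+1}=-\frac{\varphi_{n-1}}{\varphi_n},\qquad \operatorname{ord}\varphi_n=m_{n+1}.\tag{2.1}$$
Moreover $\operatorname{LC}(q_n)=c_1\cdots c_n$, and hence $\operatorname{LC}(\varphi_n)=\pm1/\operatorname{LC}(q_{n+1})$. For $\mu\in K^\times$,
$$\mu\,[a_0,a_1,a_2,\dots]=[\mu a_0,\mu^{-1}a_1,\mu a_2,\dots].\tag{2.2}$$
In particular, the products $c_nc_{n+1}$ do not change when $\alpha$ is multiplied by a constant.

For polynomials $f,g$, let $\langle f,g\rangle$ be the coefficient of $X^{-1}$ in $fg\alpha$. The *Hankel determinant* $H_m=H_m(\alpha)$ is the Gram determinant of $1,X,\dots,X^{m-1}$, with $H_0=1$.

**Lemma 2.1.** *For $m\ge0$ the following are equivalent.*

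1. *$m=m_n$ for some $n$.*
2. *There are no polynomials $P,Q$ with $Q\ne0$, $\deg Q<m$ and $\operatorname{ord}(P-\alpha Q)>m$.*
3. *$H_m\neq0$.*

*In that case $q_n/\operatorname{LC}(q_n)$ is the unique monic polynomial of degree $m$ orthogonal to all polynomials of smaller degree. If all $H_m$ are non-zero, then*
$$\operatorname{LC}(q_n)\operatorname{LC}(q_{n+1})=\pm H_n/H_{n+1}.\tag{2.3}$$

*Proof.* A polynomial $Q$ is orthogonal to all polynomials of degree $<m$ exactly when $\operatorname{ord}(\lfloor\alpha Q\rfloor-\alpha Q)>m$. So 2 and 3 are equivalent.

If $m_n<m<m_{n+1}$, then $(p_n,q_n)$ violates 2. Suppose that $m=m_n$ and that $(P,Q)$ violates 2. Then the polynomial $Pq_n-p_nQ=q_n(P-\alpha Q)-Q\varphi_n$ has positive order, so it vanishes. This gives $q_n\mid Q$, which is impossible.

The description of $q_n$ now follows from (2.1). If $m_n=n$ for all $n$, then
$$H_{n+1}/H_n=\langle X^n,q_n\rangle/\operatorname{LC}(q_n)=-\operatorname{LC}(\varphi_n)/\operatorname{LC}(q_n),$$
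which is (2.3). ∎

### 2.2 Complete quotients of $\sqrt D$

Let $\alpha=\sqrt D$. Then $\alpha_n=(r_n+\sqrt D)/s_n$ with polynomials $r_n,s_n$, where $s_0=1$ and
$$s_ns_{n+1}=D-r_{n+1}^2.\tag{2.4}$$
For $n\ge1$ we have
$$\deg(r_n-A)<\deg s_n<d,\qquad a_n=\lfloor2A/s_n\rfloor,\qquad c_n=2/\operatorname{LC}(s_n).\tag{2.5}$$
The polynomial $D$ is Pellian if and only if $s_n$ is constant for some $n\ge1$, that is, $\deg a_n=d$. This condition does not depend on the base field.

Write $Y$ for $\sqrt D$. By (2.4) we have $1/\alpha_{n+1}=(Y-r_{n+1})/s_n$, so (2.1) gives
$$Y\varphi_n=-r_{n+1}\varphi_n-s_{n+1}\varphi_{n-1},\qquad Y\varphi_{n-1}=-s_n\varphi_n+r_{n+1}\varphi_{n-1}.\tag{2.6}$$

## 3 A (hyper)elliptic curve

In this section we express the products of consecutive $s_n$ through regular functions on an open subset of a generalised Jacobian. We then give conditions under which the relevant points stay in a compact set.

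### 3.1 The curve and its generalised Jacobian

Put $Z=(Y-A)/2$. Let $\mathcal C$ be glued from the affine curves
$$Z^2+A(X)Z=R(X),\qquad V^2+T^dA(1/T)\,V=T^{2d}R(1/T)\tag{3.1}$$
by $T=1/X$ and $V=T^dZ$. We do not resolve singularities. The map $\pi=X\colon\mathcal C\to\mathbb P^1$ is finite and flat of degree $2$, and $\mathcal C$ is geometrically integral of arithmetic genus $d-1$.

Above $T=0$ lie two smooth points, $O_+$ with $V=0$ and $O_-$ with $V=-1$. The order of $P-YQ$ at $O_\pm$ is $\operatorname{ord}(P\mp\sqrt D\,Q)$.

We use the following fact [BLR, §9.3, Theorem 1, and §8.1, Proposition 4]. For a flat projective family of geometrically integral curves with a section, the line bundles of degree $0$ are classified by a smooth quasi-projective group scheme $\operatorname{Pic}^0$, and a universal line bundle exists. Put
$$\mathcal J=\operatorname{Pic}^0_{\mathcal C/K},\qquad \delta=[(O_-)-(O_+)]\in\mathcal J(K).$$

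### 3.2 Convergents and line bundles

The next proposition adapts the description of the complement of the theta divisor by polynomial matrices [Mu, Be]. The same matrices appear for continued fractions in [Ho].

**Proposition 3.1.** *There are a Zariski open set $U\subset\mathcal J$ and a polynomial $S$ in $X_1,X_2$, whose coefficients are regular functions on $U$, with the following properties.*

1. *For $m\ge0$, we have $m\delta\in U$ if and only if $m=m_n$ for some $n$.*
2. *$S(m_n\delta)=s_n(X_1)\,s_{n+1}(X_2)$ for all $n\ge0$.*

*Proof.* Let $\mathcal L$ be the universal bundle on $\mathcal C\times\mathcal J$, twisted by $d\,(O_-)$. Let $U$ be the set of $x$ with $H^0(\mathcal L_x(-O_+-O_-))=0$. It is open by semicontinuity.

For $x=m\delta$, the bundle $\mathcal L_x$ belongs to the divisor $(m+d)(O_-)-m(O_+)$. So the sections of $\mathcal L_x(-O_+-O_-)$ are the functions $P-YQ$, with $P,Q\in K[X]$, such that
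$$\operatorname{ord}(P-\sqrt D\,Q)>m,\qquad \operatorname{ord}(P+\sqrt D\,Q)>-m-d.$$
Given the first inequality, the second says that $\deg Q<m$. Also $Q=0$ forces $P=0$. Hence 1 follows from Lemma 2.1.

Let $x\in U$. The rank two bundle $\pi_*\mathcal L_x$ on $\mathbb P^1$ has Euler characteristic $2$, hence degree $0$. Its twist by $-\infty$ has no sections, so it is trivial. By cohomology and base change, the direct image of $\mathcal L$ on $\mathbb P^1\times U$ is the pull-back of a bundle on $U$ with fibres $H^0(\mathcal L_x)$. Restriction to $X=\infty$ identifies that bundle with $\mathcal L|_{O_+}\oplus\mathcal L|_{O_-}$.

Locally on $U$ it therefore has a basis $\psi_+,\psi_-$ with $\psi_\pm$ vanishing at $O_\pm$, and each $\psi_\pm$ is unique up to a unit. Over the affine line we can write
$$Y\psi_+=r'\psi_+-s'\psi_-,\qquad Y\psi_-=-s\,\psi_++r\,\psi_-,$$
where $r,r',s,s'$ are polynomials in $X$ with regular coefficients. Rescaling the $\psi_\pm$ multiplies $s$ and $s'$ by mutually inverse units. So the products $s(X_1)s'(X_2)$ glue to a polynomial $S$ over $U$.

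Finally, let $x=m_n\delta$. The function $p_n-Yq_n$ has order $m_{n+1}>m_n$ at $O_+$ and a pole of order $m_n+d$ at $O_-$. The function $p_{n-1}-Yq_{n-1}$ has order $m_n$ at $O_+$ and pole order less than $m_n+d$ at $O_-$. They are therefore constant multiples of $\psi_+$ and $\psi_-$ respectively, and (2.6) gives 2. ∎

### 3.3 Compactness

We call $\delta$ *compact* if $\mathbb Z\delta$ has compact closure in $\mathcal J(K)$. This is unaffected by a finite extension $K'/K$, because $\mathcal J(K)$ is closed in $\mathcal J(K')$.

**Proposition 3.2.** *The point $\delta$ is compact if $D$ is square-free. It is also compact if $D\in\mathcal O[X]$, unless*
$$A\in\mathcal O[X]\quad\text{and}\quad R\in\mathfrak m[X].\tag{3.2}$$

For odd $p$ and $D\in\mathcal O[X]$, condition (3.2) says exactly that $\bar D$ is a square.

*Proof.* If $D$ is square-free, then $\mathcal J$ is an abelian variety and $\mathcal J(K)$ is compact.

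Suppose next that $A,R\in\mathcal O[X]$ and $\bar R\neq0$. Then (3.1) defines a finite flat double cover of $\mathbb P^1_{\mathcal O}$. We claim that its special fibre is geometrically integral. Otherwise $Z^2+\bar AZ-\bar R$ would have two polynomial roots over an algebraic closure of $\mathbb F$. Their sum would have degree $d$, while their product would be non-zero of degree $<d$, which is impossible.

The points $O_\pm$ extend to sections through the smooth locus. So $\delta$ extends to an $\mathcal O$-point of the relative $\operatorname{Pic}^0$, and these points form a compact group.

Now let $D\in\mathcal O[X]$ and suppose that (3.2) fails. After extending $K$, choose $t\neq0$ with $\nu(t)\ge0$ equal to the least rational number for which
$$A_t=t^dA(X/t),\qquad R_t=t^{2d}R(X/t)$$
are integral. The polynomial $D_t=t^{2d}D(X/t)=A_t^2+4R_t$ defines an isomorphic curve with the same points at infinity. So we are done if $\bar R_t\ne0$.

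If $\bar R_t=0$, then $\nu(t)>0$ because (3.2) fails. Hence $\bar A_t^{\,2}=\bar D_t=X^{2d}$. All coefficients of $A_t-X^d$ and of $R_t$ then have positive valuation, which contradicts the minimality of $\nu(t)$. ∎

## 4 Valuations in hyperelliptic continued fractions

We first treat compact $\delta$, and then the case (3.2). Together they give Theorems 1.1 and 1.3. At the end we describe the valuations more closely.

### 4.1 Interpolation and unbounded Gauss norms

Call a function $\mathbb Z_p\to K$ *analytic* if it is given by a single power series whose coefficients tend to $0$. By Strassman's theorem, a non-zero analytic function has only finitely many zeroes.

**Proposition 4.1.** *If $\delta$ is compact, there is an integer $M\ge1$ with the following properties, where $z$ runs over the non-negative integers.*

1. *Every $Mz$ is one of the $m_n$, and the coefficients of $S(Mz\delta)$ are analytic functions of $z$.*
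2. *Let $0\le j<M$. Either no $j+Mz$ is one of the $m_n$, or all but finitely many are. In the second case the coefficients of $S((j+Mz)\delta)$ are, for large $z$, quotients of analytic functions of $z$.*

*Proof.* The $p$-adic exponential identifies a small lattice in the Lie algebra with an open subgroup of $\mathcal J(K)$. By compactness, some multiple $M_1\delta$ with $M_1\ge1$ lies in this subgroup, say $M_1\delta=\exp\xi$. The maps $z\mapsto j\delta+\exp(z\xi)$ are locally analytic on $\mathbb Z_p$.

Cut $\mathbb Z_p$ into sufficiently small discs. This gives $M=p^iM_1$ such that each map $z\mapsto(j+Mz)\delta$, for $0\le j<M$, extends to a map $\gamma_j$ from $\mathbb Z_p$ into an affine open set $V_j\subset\mathcal J$, with analytic coordinates. Since $0=m_0\delta$ lies in $U$, we may take $V_0\subset U$. Now 1 follows from Proposition 3.1.

If the image of $\gamma_j$ meets $U$, choose a regular function $g$ on $V_j$ that vanishes on $V_j\setminus U$ and has $g\circ\gamma_j\ne0$. Then $g\circ\gamma_j$ has finitely many zeroes. Where $g\neq0$, the coefficients of $S$ are regular functions on $V_j$ divided by powers of $g$. This proves 2. ∎

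The periodicity of the set of the $m_n$ in part 2 is a case of [Za, Theorem 1.1].

**Theorem 4.2.** *Suppose that $\delta$ is compact and $D$ is non-Pellian. There is a constant $C_0\ge0$ such that, whenever $m_n=Mz$ with $z\ge1$,*
$$\nu(c_nc_{n+1})\le C_0-\nu(z).$$
*Consequently there is a constant $C$ such that, for every $e\ge1$, any $Cp^{2e}$ consecutive indices include an $n$ with $\nu(c_n)\le-e$.*

*Proof.* Since $s_0=1$, the polynomial $S(0)=s_1(X_2)$ does not involve $X_1$. Consider in $S(Mz\delta)$ the coefficients of the monomials divisible by $X_1$. They are finitely many analytic functions vanishing at $z=0$, so their valuations are at least $\nu(z)-O(1)$.

As $D$ is non-Pellian, we have $\deg s_n\ge1$. Therefore
$$\operatorname{LC}(s_n)\operatorname{LC}(s_{n+1})=\frac4{c_nc_{n+1}}$$
is one of these coefficients. This proves the first claim.

Put $i=\lceil C_0\rceil+2e$. If $p^i\mid z$, then $c_n$ or $c_{n+1}$ has valuation at most $-e$. Every multiple of $Mp^i$ occurs in the strictly increasing sequence $(m_n)$, so the corresponding indices have gaps at most $Mp^i$. ∎

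Since $\nu(a_n)\le\nu(c_n)$, Theorem 1.3 follows from this and Proposition 3.2.

### 4.2 Reduction to a square

In the remaining case the valuations can be bounded (Section 7.2), so a different argument is required.

**Proposition 4.3.** *Assume (3.2). Then any $d$ consecutive positive integers include an $n$ with $\nu(c_nc_{n+1})<0$.*

*Proof.* We first show that every $\beta\in K(X,\sqrt D)$ with $\nu(\beta)=0$ has $\bar\beta\in\mathbb F(X)$. With the Catalan numbers $C_i$, we have
$$Z=\frac{\sqrt D-A}2=\sum_{i\ge0}(-1)^iC_i\frac{R^{i+1}}{A^{2i+1}}.$$
Here $1/A\in\mathcal O((X^{-1}))$ and $\nu(R)>0$, so the sum also converges with respect to $\nu$. Hence every $f\in K[X,\sqrt D]$ is bounded and is a $\nu$-adic limit of elements of $K[X,1/A]$. If $\nu(f)\ge0$, it follows that $\bar f$ is rational. Now apply this to $f=s\beta$, for a suitable polynomial $s$ with $\nu(s)=0$.

Call $n\ge0$ *admissible* if $1/\alpha_{n+1}$ is bounded. The index $0$ is admissible, since $1/\alpha_1=2Z$. It suffices to prove the following: if $n$ is admissible, then for some $1\le j\le d$ the index $n+j$ is admissible and $\nu(c_{n+j}c_{n+j+1})<0$.

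Choose $\mu\in K^\times$ such that
$$\beta=\mu/\alpha_{n+1}=[0,\mu^{-1}a_{n+1},\mu a_{n+2},\dots]$$
has $\nu(\beta)=0$. Then $\bar\beta$ is a non-zero rational function of positive order. Write $\bar\beta=u/v$ in lowest terms, with $v$ monic of degree $m\ge1$.

The series $1/\alpha_{n+1}$ is a root of $s_nW^2+2r_{n+1}W-s_{n+1}$. After rescaling and reducing, we obtain a non-trivial equation for $\bar\beta$ whose coefficients are polynomials of degree at most $d$. Its highest non-zero coefficient is divisible by $v$, so $m\le d$.

Next, $H_m(\bar\beta)\neq0$. Indeed, suppose that $f,g\in\mathbb F[X]$ satisfy $\deg g<m$ and $\operatorname{ord}(f-\bar\beta g)>m$. Then $fv-ug$ has positive order and vanishes, so $v\mid g$ and $g=0$.

Thus $H_m(\beta)$ is a unit. By Lemma 2.1, for some $1\le j\le m$ the $j$-th convergent of $\beta$ is $P/Q$ with $Q$ monic of degree $m$. Cramer's rule gives $Q\in\mathcal O[X]$, and so $P=\lfloor\beta Q\rfloor\in\mathcal O[X]$. The orthogonality equations have a unique solution modulo $\mathfrak m$, whence $\bar Q=v$ and $\bar P=u$. Therefore
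$$\phi=P-\beta Q\quad\text{satisfies}\quad\nu(\phi)>0.$$

Since $u$ and $v$ are coprime, $P$ is invertible in $\mathcal O[X]/(Q)$. So there are $P',Q'\in\mathcal O[X]$ with $P'Q-PQ'=1$ and $\deg Q'<m$. These conditions determine $(P',Q')$ over $K$. By (2.1), this pair is a constant multiple of the $(j-1)$-th canonical convergent of $\beta$. The series
$$\phi'=P'-\beta Q'=(1+Q'\phi)/Q$$
is integral with leading coefficient $1$, so it is a unit of $\mathcal O((X^{-1}))$.

By (2.1), $1/\alpha_{n+j+1}$ is a constant multiple of $\phi/\phi'$, so $n+j$ is admissible. Finally, the expression $Q'\phi/(Q\phi')$ does not depend on how the two convergents are scaled. So (2.1) and (2.2) give
$$\frac1{c_{n+j}c_{n+j+1}}=-\operatorname{LC}\Big(\frac{Q'\phi}{Q\phi'}\Big)=-\operatorname{LC}(Q')\operatorname{LC}(\phi)\in\mathfrak m.\qquad∎$$

### 4.3 Primes occurring in infinitely many denominators

**Theorem 4.4.** *Let $D\in K[X]$ be non-Pellian, and suppose that $D$ is square-free or lies in $\mathcal O[X]$. Then the set of $n$ with $\nu(c_n)<0$ is infinite and has bounded gaps. The same holds for the expansion of $\mu\sqrt D$, for every $\mu\in K^\times$.*

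*Proof.* By Proposition 3.2, either $\delta$ is compact or (3.2) holds. By Theorem 4.2 or Proposition 4.3 respectively, we have $\nu(c_nc_{n+1})<0$ on an infinite set with bounded gaps. These products do not depend on $\mu$. ∎

Theorem 1.1 is the case $K=\mathbb Q_p$. Over a number field, one applies Theorem 4.4 in each completion. Since the $c_n$ are unchanged by a translation of $X$, it is even enough that all differences of roots of $D$ are integral.

### 4.4 Valuation patterns in any genus

**Theorem 4.5.** *Suppose that $\delta$ is compact. There are $\rho_1,\dots,\rho_r\in\mathbb Z_p$ and periodic functions $\theta_0,\dots,\theta_r\colon\mathbb Z\to\mathbb Q$ such that, for all large $n$,*
$$\nu(a_n)+\nu(a_{n+1})=\theta_0(n)+\sum_{i=1}^r\theta_i(n)\,\nu(n-\rho_i).\tag{4.1}$$
*Moreover, there are $\kappa\in\mathbb Q$ and a constant $C$ with the following property. For every $N\ge2$, the set $\{1,\dots,N\}$ can be cut into at most $C$ intervals, on each of which $(-1)^n\nu(a_n)-\kappa n$ varies by at most $C\log N$.*

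*Proof.* By Proposition 4.1 there is an $\ell\ge1$ with $m_{n+\ell}=m_n+M$ for large $n$. Fix a progression $n=n'+\ell z$. Along it, each coefficient of $s_n(X_1)s_{n+1}(X_2)$ is a quotient of analytic functions, so it is eventually zero or eventually non-zero. Hence $\deg s_n$ and $\deg s_{n+1}$ are eventually constant.

It follows that $c_nc_{n+1}$, and the coefficients of the monic multiples of $s_n$ and $s_{n+1}$, are quotients of analytic functions. By (2.5), so are the non-zero coefficients $F_j(z)$ of $a_n(X_1)a_{n+1}(X_2)$. The left side of (4.1) is $\min_j\nu(F_j(z))$.

For $\rho\in\mathbb Z_p$, let $e_\rho$ be the least order of the $F_j$ at $\rho$. Only finitely many $e_\rho$ are non-zero. On a small punctured neighbourhood of $\rho$, the minimum equals $e_\rho\nu(z-\rho)$ plus a constant. So
$$\min_j\nu(F_j(z))-\sum_\rho e_\rho\nu(z-\rho)$$
extends to a locally constant function on $\mathbb Z_p$, which is periodic on $\mathbb Z$. Since $\nu(z-\rho)=\nu(n-n'-\ell\rho)-\nu(\ell)$, this proves (4.1).

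The successive differences of $(-1)^n\nu(a_n)$ also have the form (4.1). Put $t=\lceil\log N/\log p\rceil$. For each $i$, at most one $n\le N$ has $\nu(n-\rho_i)>t$. Cut at these indices, and at the small indices not covered by (4.1).

On a remaining interval $I$, a term $\theta(n)\nu(n-\rho)$ has the sum
$$\sum_{s=1}^t\ \sum_{\substack{n\in I\\ n\equiv\rho\ (p^s)}}\theta(n)=\sum_{s=1}^t\big(\mu_sp^{-s}|I|+O(1)\big)=|I|\sum_{s\ge1}\mu_sp^{-s}+O(\log N).$$
Here $\mu_s$ is the mean of $\theta$ on the class of $\rho$ modulo $p^s$. It is rational and eventually independent of $s$, so the last series is rational. Adding these series and the mean of the periodic term gives $\kappa$. ∎

**Remark 4.6.** If $\nu(a_n)+\nu(a_{n+1})=O(\log n)$, then the jumps between the intervals are $O(\log N)$, and
$$\nu(a_n)=(-1)^n\kappa n+O(\log n).\tag{4.2}$$
For $\deg D>4$ we cannot prove this in general, because we cannot rule out that some $\rho_i$ is extremely well approximated by positive integers.

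## 5 Genus 1 valuation patterns

In this section and the next, $D\in\mathbb Q[X]$ is a monic square-free non-Pellian quartic. Call a prime $p$ *good* if $p\nmid2\operatorname{den}(D)$ and $D$ is square-free modulo $p$.

We translate $X$ to remove the cubic term. This does not change $\nu_p(a_n)$ at good primes, and it changes the logarithmic norm of $a_n$ by $O(1)$ at each of the finitely many other places. So we may assume
$$A=X^2+f,\qquad R=uX+w,\qquad u\ne0.$$
The functions $x=-Z$ and $y=Xx$ identify $\mathcal C$ with the elliptic curve
$$y^2+uy=x^3-fx^2-wx.\tag{5.1}$$
Its origin is $O_-$. The point $O_+$ becomes $P=(0,-u)$, which has infinite order since $D$ is non-Pellian. The next formulas are due to Adams and Razar [AR] and van der Poorten [vdP2].

**Lemma 5.1.** *We have $c_1=1/(2u)$ and*
$$a_n=c_n\big(X+X(-nP)\big)\quad(n\ge1),\qquad c_{n-1}c_n=1/x(nP)\quad(n\ge2).$$

*Proof.* We have $s_1=4R$. For $n\geq1$, (2.5) lets us write $s_n=2(X-v_n)/c_n$ and $r_n=A-2x_n$ with constants $v_n,x_n$. Then $a_n=c_n(X+v_n)$. Comparing coefficients of $X^2$ in (2.4) gives $c_{n-1}c_n=1/x_n$ for $n\ge2$.

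The function $\varphi_{n-1}$ has order $n$ at $O_+$ and a pole of order $n+1$ at $O_-$. Its remaining zero is therefore $-nP$. By (2.1), $\varphi_{n-2}$ does not vanish there. So (2.6) gives $s_n=0$ and $Y=r_n$ at $-nP$. This means $v_n=X(-nP)$ and $x_n=x(-nP)=x(nP)$. ∎

Fix a good prime $p$, write $\nu=\nu_p$, and let $m\ge2$ be the order of $P$ modulo $p$. Put
$$\lambda_j=\max\big(0,-\tfrac12\nu(x(jP))\big),\qquad\Lambda(n)=\sum_{j=1}^n(-1)^j\lambda_j.$$
Let $\varepsilon(k)\in\{0,1\}$ be the parity of $k$.

**Theorem 5.2.** *For $n\ge1$,*
$$\nu(a_n)=2(-1)^n\big(\Lambda(n-1)+\Lambda(n+1)\big).\tag{5.2}$$
*With $k=\lfloor n/m\rfloor$ we have*
$$\Lambda(n)=\begin{cases}\lambda_mk+\sum_{i\ge1}\lfloor k/p^i\rfloor&\text{if $m$ is even,}\\[3pt] -\lambda_m\varepsilon(k)-\sum_{i\ge1}\varepsilon(\lfloor k/p^i\rfloor)&\text{if $m$ is odd.}\end{cases}\tag{5.3}$$

Formula (5.2) is equivalent to the recursion in [Me, §§8.3 and 8.4.4], where the numbers $\lambda_j$ are left undetermined. We include a short derivation.

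*Proof.* The model (3.1) is smooth over $\mathbb Z_p$. On both fibres, $x$ and $y$ have poles only at $O_-$, of orders $2$ and $3$. So they identify this model with (5.1). The intersection number of two distinct sections $iP$ and $jP$ is $\lambda_{|i-j|}$. In particular $\lambda_1=0$, and comparing $P$ with $-P=(0,0)$ gives $\lambda_2=\nu(u)$.

On this model $\operatorname{div}x=(P)+(-P)-2(O_-)$, and $X$ is a morphism to $\mathbb P^1$ with polar divisor $(O_-)+(P)$. Hence
$$\nu(x(nP))=\lambda_{n-1}+\lambda_{n+1}-2\lambda_n,\qquad\min\big(0,\nu(X(-nP))\big)=-\lambda_n-\lambda_{n+1},$$
for $n\ge2$ and $n\ge1$ respectively. Lemma 5.1 now gives $\nu(a_1)=-2\lambda_2$ and
$$\nu(a_{n-1})+\nu(a_n)=-2(\lambda_{n-1}+\lambda_{n+1}).$$
Formula (5.2) follows by induction.

For odd $p$, the formal logarithm is an isomorphism from the kernel of reduction onto $p\mathbb Z_p$ that respects the filtrations [Si, IV.6.4 and VII.2.2]. So $\lambda_{mk}=\lambda_m+\nu(k)$, while $\lambda_j=0$ for $m\nmid j$. Thus $\lambda_j$ is $\lambda_m$ times the indicator of $m\mid j$, plus the sum over $i\ge1$ of the indicators of $mp^i\mid j$.

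The sum of $(-1)^j$ over the positive multiples $j\le n$ of an integer $b$ is $\lfloor n/b\rfloor$ for even $b$, and $-\varepsilon(\lfloor n/b\rfloor)$ for odd $b$. This gives (5.3). ∎

*Proof of Theorem 1.4, part 1.* Let $m$ be even. Then (4.2) holds with
$$\kappa=\frac4m\Big(\lambda_m+\frac1{p-1}\Big).$$
So $p^e$ divides $\operatorname{den}(a_n)$ for all large odd $n$, and for no large even $n$.

Let $m$ be odd. Then $\Lambda\le0$, so $\nu(a_n)\ge0$ for odd $n$. The $i$-th digit of $k$ in base $p$ is $\lfloor k/p^i\rfloor-p\lfloor k/p^{i+1}\rfloor$. Hence $2|\Lambda(n)|$ is at least the number of odd digits of $k$. The integers with fewer than $e$ odd digits have density zero. So $\nu(a_n)\le-e$ for all even $n$ outside a set of density zero.

Finally, $|\Lambda(n)|\le\lambda_m+\log n/\log p$ for $n\ge1$. On the other hand, $n=mp^t+1$ gives $\nu(a_n)=-4(\lambda_m+t)$, because $m\ge3$. These two facts prove the estimate for the minimum. ∎

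For $D=X^4+5X^2-3X+19$ and $p=19$ we have $m=7$. Merkert asks whether the valuations in this example are eventually periodic [Me, §10.3.1]. By Theorem 5.2 they are unbounded, although they repeat with period $14$ until $n$ approaches $7\cdot19$.

## 6 Heights

We now add up the local formulas. We normalise the canonical height by
$$\hat h=\lim_{n\to\infty}\frac{h(x(nP))}{2n^2}>0.$$

We use Siegel's theorem in the following form [Si, IX.3.1]. At any place, the logarithm of the distance between a varying rational point and a fixed one is negligible compared with the height of the varying point. So at each fixed place $v$ of $\mathbb Q$,
$$\log|x(nP)|_v=o(n^2),\qquad\log^+|X(-nP)|_v=o(n^2).\tag{6.1}$$

*Proof of Theorem 1.4, part 2.* By Lemma 5.1 and (6.1), each single place contributes $o(n^3)$ to $\log\operatorname{den}(a_n)$ and to the affine height of $a_n$. So only the good primes matter, and all sums over $p$ below run over them. By (6.1) again,
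$$L(j):=\sum_p\lambda_j(p)\log p=\tfrac12h(x(jP))+o(j^2)=\hat hj^2+o(j^2).$$

Let $\Sigma_{\rm ev}(n)$ and $\Sigma_{\rm odd}(n)$ be the sums of $\Lambda_p(n)\log p$ over the primes with even and with odd $m$ respectively. Then
$$\Sigma_{\rm ev}(n)+\Sigma_{\rm odd}(n)=\sum_{j\le n}(-1)^jL(j)=o(n^3).$$

Let $j'$ denote the odd part of $j$. If $m$ is odd, then $\lambda_j=\lambda_{j'}$, because $p$ is odd. If $m$ is even, then $\lambda_{j'}=0$ and $(-1)^j\lambda_j=\lambda_j$. Therefore
$$\Sigma_{\rm ev}(n)=\sum_{j\le n}\big(L(j)-L(j')\big).$$
Moreover
$$\sum_{j\le n}j'^2=\sum_{i\ge0}\ \sum_{\substack{k\le n/2^i\\ k\text{ odd}}}k^2=\frac87\cdot\frac{n^3}6+O(n^2).$$
Since $\frac13-\frac4{21}=\frac17$, we obtain
$$\Sigma_{\rm ev}(n)\sim\tfrac17\hat hn^3,\qquad\Sigma_{\rm odd}(n)\sim-\tfrac17\hat hn^3.$$

By (5.3), $\Lambda_p\ge0$ for even $m$ and $\Lambda_p\le0$ for odd $m$. So by (5.2), the good primes contribute to $\log\operatorname{den}(a_n)$ exactly
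$$\begin{cases}2\big(\Sigma_{\rm ev}(n-1)+\Sigma_{\rm ev}(n+1)\big)&\text{for odd }n,\\[2pt] -2\big(\Sigma_{\rm odd}(n-1)+\Sigma_{\rm odd}(n+1)\big)&\text{for even }n.\end{cases}$$
Both are asymptotic to $\frac47\hat hn^3$. ∎

## 7 Examples

We finish with examples showing that the hypotheses of our theorems cannot simply be omitted.

Two of them use the following observation. If $\alpha$ is an odd function of $X$, then even and odd polynomials are orthogonal. Hence
$$H_n=\tau_n\tau_{n-1},\tag{7.1}$$
where $\tau_n$ is the Gram determinant of $X^{n-1},X^{n-3},\dots$, and $\tau_0=\tau_{-1}=1$.

### 7.1 A prime that disappears

*Proof of Theorem 1.2.* Put
$$\omega=\tfrac12\big(X^3-\sqrt{X^6-4}\big)=X^{-3}+X^{-9}+\dots\in\mathbb Z((X^{-1})),$$
$$\beta=(1+p^5X+p^{19}X^2+pX^4)\,\omega,\qquad\beta_0=(1+pX^4)\,\omega.$$
Then $\beta\equiv\beta_0\pmod{p^5}$, and $\beta_0$ is odd. Up to adding a polynomial, $\sqrt D$ equals $\mu\,\beta(p^5X)$ with $\mu=-2p^{-36}$.

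*The Hankel determinants of $\beta_0$.* Define polynomials in $X^3$ by $U_{-1}=0$, $U_0=1$ and $X^3U_i=U_{i+1}+U_{i-1}$. From $\omega+\omega^{-1}=X^3$ we get $U_i\omega=U_{i-1}+\omega^{i+1}$. So for $0\le j\le4$, the coefficient of $X^{-1}$ in $X^jU_iU_{i'}\omega$ is $1$ if $j=2$ and $i=i'$, and is $0$ otherwise.

We compute Gram matrices for $\beta_0$ in the monic basis $X^jU_i$, where $0\le j\le2$. Modulo $p$, the matrix $G$ of size $3i$ is block diagonal, with $3\times3$ antidiagonal permutation matrices as blocks. So $H_{3i}(\beta_0)$ is a $p$-adic unit.

Let $i\ge1$. The next basis vector $U_i$ is orthogonal to itself and to all earlier ones, except that $\langle U_i,XU_{i-1}\rangle=p$. So $H_{3i+1}/H_{3i}$ is $-p^2$ times the diagonal entry of $G^{-1}$ at $XU_{i-1}$. That entry is $1$ modulo $p$, whence $\nu(H_{3i+1}(\beta_0))=2$.

By (7.1), the integers $\tau_{3i}$ and $\tau_{3i+2}$ divide $H_{3i}$ and $H_{3i+3}$, so they are $p$-adic units. Hence also $\nu(H_{3i+2}(\beta_0))=2$.

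*The leading coefficients for $\beta$.* By the congruence, for $n\ge3$ we have $\nu(H_n(\beta))=0,2,2$ according as $n\equiv0,1,2\pmod3$. The expansion
$$\beta=pX+p^{19}X^{-1}+p^5X^{-2}+X^{-3}+\dots$$
gives $\nu(H_1(\beta))=19$ and $\nu(H_2(\beta))=10$. So no Hankel determinant vanishes. For $n\ge1$, the partial quotients of $\beta$ therefore have the form $b_n(X+\xi_n)$ with constants $b_n,\xi_n$.

Let $q_n$ be the convergent denominators of $\beta$, and put $y_n=\nu(\operatorname{LC}(q_n))$. Formula (2.3) gives $y_1=-19$, $y_2=28$ and $y_3=-18$. By induction, for $n\ge3$,
$$y_n-18(-1)^n=0,\ -2,\ 2\qquad\text{according as }n\equiv0,1,2\pmod3.$$
Hence $\nu(b_n)=y_n-y_{n-1}\ge36(-1)^n-2$ for $n\ge4$.

*The constant terms for $\beta$.* Let $\sigma_n$ be the coefficient of $X^{n-1}$ in $q_n/\operatorname{LC}(q_n)$. The recursion for the $q_n$ gives $\xi_n=\sigma_n-\sigma_{n-1}$. By Cramer's rule, $\sigma_nH_n$ is an integer polynomial in the coefficients of the series.

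For $n\ge3$ this polynomial vanishes at $\beta_0$, since the monic orthogonal polynomial of degree $n$ for $\beta_0$ is unique, and hence even or odd. So $\nu(\sigma_n)\ge5-2=3$ for $n\ge3$, and $\nu(\xi_n)\ge3$ for $n\ge4$.

*Conclusion.* By (2.2), the partial quotients of $\sqrt D$ are
$$a_n=\mu^{(-1)^n}b_n\,(p^5X+\xi_n)\qquad(n\ge1).$$
They are linear while $d=7$, so $D$ is non-Pellian. For $n\ge4$, the first factor $\mu^{(-1)^n}b_n$ has valuation at least $-2-\nu(2)\ge-3$, and the second has valuation at least $3$. Thus $\nu(a_n)\ge0$. ∎

By Theorem 1.1, $p$ is the only exceptional prime for this $D$.

### 7.2 A prime with bounded exponent

Let $D=(X-1)^2(X^2-4p^2)\in\mathbb Z[X]$, and put
$$\omega_1=\tfrac12\big(X-\sqrt{X^2-4}\big)=[0,X,-X,X,\dots],\qquad\beta=(1-pX)\,\omega_1.$$
Up to adding a polynomial, $\sqrt D=2p\,\beta(X/p)$.

By (2.3), the Hankel determinants of $\omega_1$ are $\pm1$, so those of $\beta$ are $p$-adic units. By Lemma 2.1, the partial quotients of $\beta$ of index $n\ge1$ are linear and $p$-integral. So $D$ is non-Pellian and $\nu_p(a_n)\ge-3$ for all $n$. Thus Theorem 1.3 does not hold in the full generality of Theorem 1.1.

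### 7.3 Even sextics

Let $D$ be a non-Pellian sextic with $D(-X)=D(X)$. All complete quotients are odd functions, and $\deg a_n<3$ for $n\ge1$. So $a_n=c_nX$.

Formulas (2.3) and (7.1) give $\operatorname{LC}(q_n)=\pm\tau_{n-1}/\tau_n$, and hence
$$c_n=\pm\frac{\tau_{n-1}^2}{\tau_n\tau_{n-2}}.$$
The first $2n$ coefficients of $\sqrt D-A$ have size and common denominator $e^{O(n)}$ [Me, §9.2.1]. So $\tau_n$ has height $O(n^2)$, and $\log\operatorname{den}(a_n)=O(n^2)$.

The cubic growth in Theorem 1.4 therefore does not extend to all $D$ of higher degree. We have not determined the order of growth for general $D$ of degree at least $6$.
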